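\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}

\title{Projective peeling of Klein-Gordon fields from the Thomas cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\let\thefootnote\relax\footnotetext{Keywords: projective geometry, Klein-Gordon equation, Thomas cone, peeling}}

\begin{abstract}
We give a short proof of the partial peeling theorems of Borthwick and Herfray, which derive H\"ormander's asymptotics for a Klein-Gordon field from the boundary regularity of a projective density in one more dimension. The proof consists of one Laplacian computed on the Thomas cone and one division by a defining function.
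\end{abstract}
\tableofcontents

\section{Introduction}

H\"ormander~\cite{Hor87,Hor97} showed that a solution of $(\Box-m^2)\varphi=0$ with Schwartz data on $n$-dimensional Minkowski spacetime splits into two solutions which, inside the future lightcone, behave as
\begin{equation}\label{eq:hormander}
\varrho^{\frac{n-1}{2}}e^{\pm im/\varrho}\,b_\pm .
\end{equation}
Here $\varrho$ is the inverse of the proper time from the origin, and $b_\pm$ have limits at timelike infinity.

Borthwick and Herfray~\cite{BH26} recently interpreted~\eqref{eq:hormander} as peeling in the sense of Penrose~\cite{Pen65}. Their spacetime is the quotient of an $(n+1)$-dimensional projective manifold with two parallel tractors~\cite{BH23}, and is projectively compact in the sense of~\cite{CG14}. They show that a projectively invariant system upstairs induces the Klein-Gordon equation downstairs, that boundary regularity upstairs forces~\eqref{eq:hormander}, and that the limits of $b_\pm$ can be read off from the field downstairs \cite[Theorems 4.1--4.3]{BH26}. Their route passes through a normal form of the metric in adapted coordinates, a theorem of \v{C}ap and Gover on boundary scales, comparisons between several connections, and commutator identities involving the tractor curvature. In independent work, Bekaert, Grigoriev and Markov \cite[(7.14)--(7.15)]{BGM26} also relate~\eqref{eq:hormander} to the regularity of an ambient scalar field, and include a correction for a mass aspect, which lies outside our setting. Our comparison with their paper is confined to those formulae.

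We prove the three theorems of~\cite{BH26} with none of the tools just listed. In terms of the canonical densities $\sigma,\lambda$ and the sign $\ep$ of $\lambda$, the argument rests on two properties of the function $t=\ep\sqrt{|\lambda|}/\sigma$.
\begin{enumerate}
\item With $t$ as fibre coordinate, the invariant system reads $\Box_h\varphi=\ep\partial_t^2\varphi$, $\partial_t^2\varphi=-m^2\varphi$.
\item At the boundary, $t$ differs from $\ep/\varrho$ by a smooth function.
\end{enumerate}
The first gives the modes $e^{\pm imt}$, and the second turns them into the phases of~\eqref{eq:hormander}. The first two theorems come out as equivalences. The third, as printed in~\cite{BH26}, needs two sign corrections and a hypothesis on the second mode. We prove the corrected statement, with a necessary and sufficient form of that hypothesis, and show by examples that the changes cannot be avoided.

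The ingredients have precedents. The metric in Lemma~\ref{lem:cone} is the known form of a cone with a parallel null vector \cite[Theorem 1.2]{ACL19}, and is the Fefferman--Graham ambient metric of a Ricci-flat metric~\cite{FG12}. The splitting of the metric that it induces is in~\cite{BH23}, and obtaining a mass from an extra dimension is the idea of Kaluza and Klein. Lemma~\ref{lem:gradient} is a special case of \cite[Theorem 2.1]{BH24}, which goes back to~\cite{CG14}. The relation between $t$ and $\varrho$, and the comparison of two scales in Theorem~\ref{thm:peel}, are from~\cite{BH26}. There the relation is obtained by integrating a flow, whereas here it is a definition. Our contribution is the shorter route, and we prove all of these ingredients below.

Section~\ref{sec:notations} recalls the Thomas cone, the only outside input. Section~\ref{sec:geometry} establishes the two properties of $t$, Section~\ref{sec:KG} deduces the theorems, and Section~\ref{sec:model} treats the flat model.

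\section{Notations}\label{sec:notations}

Let $\widetilde M$ be a projective manifold of dimension $n+1\geq3$. We write $\mathcal E(w)$ for the densities of weight $w$, $X^A$ for the canonical tractor and $D_A$ for the Thomas operator~\cite{BEG94}. Fields are complex-valued and smooth away from the boundary. Throughout,
\[ k=\tfrac{n-1}{2}. \]

The \emph{Thomas cone} $\C\to\widetilde M$ is the $\R_+$-bundle of positive elements of $\mathcal E(-1)$. We use the following standard dictionary, valid for every projective structure; see \cite[\S2.4]{CGH12}, \cite[Theorem 3.1]{Fox05} and \cite[\S6.2]{GPW14}.
\begin{quote}
Densities of weight $w$ are the functions on $\C$ homogeneous of degree $w$, and weighted tractor fields are homogeneous tensor fields on $\C$. The tractor $X$ generates the dilations. The operator $D$ is a torsion-free affine connection on $\C$, with $D_AX^B=\delta_A^B$, and parallel tractors are $D$-parallel tensors.
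\end{quote}
Hence, if $H^{AB}$ is a parallel, symmetric, non-degenerate tractor with inverse $\Phi_{AB}$, then $D$ is the Levi-Civita connection of the metric $\Phi$ on $\C$. In particular
\[ \Delta=H^{AB}D_AD_B \]
is, on densities, the ordinary Laplace--Beltrami operator of $\Phi$.

\section{Ambient geometry}\label{sec:geometry}

\subsection{Setup}

The setting is that of \cite[\S3.1]{BH26}. The manifold $\widetilde M$ is closed and carries a tractor $H$ as above, of signature $(n,2)$, and a nowhere vanishing parallel tractor $I$ with $\Phi(I,I)=0$. Put $\sigma=\Phi(I,X)$ and $\lambda=\Phi(X,X)$. Since $DI=0$ and $DX=\mathrm{id}$, on $\C$ we have
\begin{equation}\label{eq:basic}
\dd\sigma=\Phi(I,\cdot),\qquad \dd\lambda=2\Phi(X,\cdot),\qquad \mathcal L_I\Phi=0,\qquad \mathcal L_X\Phi=2\Phi .
\end{equation}
The operator $D_n=I^AD_A$ is differentiation along $I$, so $D_n\sigma=0$ and $D_n\lambda=2\sigma$.

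The tractors $I$ and $H$ project to a weighted vector field $n^a$ and a weighted bivector $\zeta^{ab}$; thus $\zeta(\dd f,\dd f')=H(\dd f,\dd f')$ for functions $f,f'$ on $\widetilde M$. Let $M=\{n^a\neq0\}$. As in~\cite{BH26}, the leaf space of $n^a$ is assumed to be a manifold $\Q$, with $\pi:M\to\Q$ a submersion. We identify functions on $\Q$ with their pullbacks. The spacetime is $\Q^+_{\mathcal O}=\pi(\{\sigma>0\})$, and its inverse metric $h^{-1}$ is the pushforward of $\sigma^2\zeta$. Lemma~\ref{lem:cone} shows in passing that this is well defined.

Let $l=\lambda/\sigma^2$. The vector field $\sigma n^a$ is complete, preserves $\{\sigma>0\}$, and differentiates $l$ to $2$. So $(l,\pi)$ identifies $\{\sigma>0\}$ with $\R\times\Q^+_{\mathcal O}$. Fix a sign $\ep$ and set
\[ U=\{\sigma>0,\ \ep\lambda>0\},\qquad \Sigma^\ep=\{\sigma=0,\ \ep\lambda>0\},\qquad t=\frac{\ep\sqrt{|\lambda|}}{\sigma}=\ep\sqrt{|l|}. \]
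Then $(t,\pi)$ identifies $U$ with the product of a half-line and $\Q^+_{\mathcal O}$. The boundaries $\Sigma^-$ and $\Sigma^+$ lie over timelike and spacelike infinity respectively.

\subsection{The Laplacian of the cone}

Local coordinates $x^i$ on $\Q^+_{\mathcal O}$ give coordinates $(\sigma,t,x^i)$ on the cone over $U$. We write $\Box_h$ for the Laplacian of $h$, acting at fixed $\sigma$ and $t$.

\begin{lemm}\label{lem:cone}
We have $\sqrt{|\lambda|}\,D_n=\partial_t$ and $\sigma^2\zeta=h^{-1}-\ep\,\partial_t\otimes\partial_t$. For every function $\varphi$ on $U$,
\begin{equation}\label{eq:laplace}
\Delta(\sigma^{-k}\varphi)=\sigma^{-k-2}\,(\Box_h-\ep\partial_t^2)\varphi .
\end{equation}
\end{lemm}

\begin{proof}
By homogeneity $X=\sigma\partial_\sigma$. The field $I$ annihilates $\sigma$ and $x^i$, and differentiates $\lambda=\ep\sigma^2t^2$ to $2\sigma$. Hence $I=\frac{\ep}{\sigma t}\partial_t=|\lambda|^{-1/2}\partial_t$. The first two identities in~\eqref{eq:basic} now give $\Phi(\partial_t,\cdot)$ and $\Phi(\partial_\sigma,\cdot)$, so that
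\[ \Phi=\ep\,(t^2\dd\sigma^2+2\sigma t\,\dd\sigma\,\dd t)+\sigma^2h_{ij}\,\dd x^i\dd x^j \]
for some non-degenerate $h_{ij}$. As $I$ and $X$ commute with the $\partial_{x^i}$, the last two identities say that $h_{ij}$ depends only on $x$. The inverse metric is
\[ H=\sigma^{-2}(h^{-1}-\ep\,\partial_t\otimes\partial_t)+\frac{\ep}{\sigma t}(\partial_\sigma\otimes\partial_t+\partial_t\otimes\partial_\sigma), \]
which gives $\zeta$ and identifies $h_{ij}$ with the spacetime metric. Since $|\det\Phi|^{1/2}=\sigma^{n+1}|t|\,|\det h|^{1/2}$, the coordinate formula for the Laplacian reads
\[ \Delta F=\sigma^{-2}\Box_hF+\frac{\ep}{\sigma^{n+1}t}\Big(\partial_\sigma(\sigma^n\partial_tF)+\sigma^n\partial_t\partial_\sigma F-\sigma^{n-1}\partial_t(t\,\partial_tF)\Big). \]
For $F=\sigma^w\varphi$ this is $\sigma^{w-2}\big(\Box_h-\ep\partial_t^2+\ep(n-1+2w)t^{-1}\partial_t\big)\varphi$. Take $w=-k$.
\end{proof}

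\subsection{Boundary scales}

Fix $p\in\Sigma^\ep$. A \emph{boundary scale} is a smooth real density $\tau$ of weight $2$ near $p$ with $D_n\tau=0$ and $\tau=\lambda$ on $\Sigma^\ep$. These are the scales used in~\cite{BH26}. One is obtained by solving $D_n\tau=0$ with $\tau=\lambda$ on a hypersurface transverse to $n^a$, because $D_n\lambda=0$ on $\Sigma^\ep$.

Fix any boundary scale, and work in a small neighbourhood of $p$ on which $\pi$ has connected fibres. The function $\varrho=\sigma|\tau|^{-1/2}$ is annihilated by $D_n$, so it descends to a boundary defining function on $\Q$ near $\pi(p)$.

\begin{lemm}\label{lem:phase}
The function $u=t-\ep/\varrho$ extends smoothly across $\Sigma^\ep$.
\end{lemm}

\begin{proof}
We have $u=\ep\big(\sqrt{|\lambda|}-\sqrt{|\tau|}\big)/\sigma$. The numerator is smooth and vanishes on $\{\sigma=0\}$, and $\dd\sigma=\Phi(I,\cdot)\neq0$.
\end{proof}

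The next lemma is needed only for the coordinate-free version of Theorem~\ref{thm:data}.

\begin{lemm}\label{lem:gradient}
Near $\pi(p)$, the vector field $V_0=\operatorname{grad}_h\varrho\,/\,h^{-1}(\dd\varrho,\dd\varrho)$ is defined and extends smoothly to the boundary.
\end{lemm}

\begin{proof}
The tensor $G=|\tau|\zeta=\varrho^{-2}(h^{-1}-\ep\,\partial_t\otimes\partial_t)$ is smooth across $\Sigma^\ep$, and so is $\dd u=\dd t+\ep\varrho^{-2}\dd\varrho$. For a smooth function $b$ on $\Q$, these expressions give
\[ h^{-1}(\dd\varrho,\dd b)=\ep\varrho^4\,G(\dd u,\dd b),\qquad h^{-1}(\dd\varrho,\dd\varrho)=\ep\varrho^4\big(1+\ep\varrho^2G(\dd u,\dd u)\big). \]
So $V_0b=G(\dd u,\dd b)/\big(1+\ep\varrho^2G(\dd u,\dd u)\big)$, which is smooth near $p$. Restrict it to a local section of $\pi$ through $p$.
\end{proof}

\section{The Klein-Gordon system}\label{sec:KG}

\subsection{Reduction to the base}

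Let $m>0$. The system of~\cite{BH26}, for a density $\phi$ of weight $-k$ on $U$, is
\begin{equation}\label{eq:system}
\Delta\phi=0,\qquad \Big(D_n-\frac{im}{\sqrt{|\lambda|}}\Big)\frac{\sqrt{|\lambda|}}{2im}\Big(D_n+\frac{im}{\sqrt{|\lambda|}}\Big)\phi=0 .
\end{equation}
The two \emph{modes} of $\phi$ are $\phi_\pm=\frac12\big(\phi\pm\frac{1}{im}\sqrt{|\lambda|}\,D_n\phi\big)$.

\begin{theo}\label{thm:KG}
The density $\phi$ solves~\eqref{eq:system} if and only if
\[ \varphi:=\sigma^k\phi=a_+e^{imt}+a_-e^{-imt}, \]
where $a_\pm$ are functions on $\Q^+_{\mathcal O}$ with $(\Box_h+\ep m^2)a_\pm=0$. In that case $(\Box_h+\ep m^2)\varphi=0$, and the modes $\phi_\pm=\sigma^{-k}e^{\pm imt}a_\pm$ also solve~\eqref{eq:system}.
\end{theo}

\begin{proof}
By Lemma~\ref{lem:cone}, the second equation is $(\partial_t-im)(\partial_t+im)\varphi=0$. Its general solution is $a_+e^{imt}+a_-e^{-imt}$, with modes as stated. By~\eqref{eq:laplace}, the first equation then becomes
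\[ e^{imt}(\Box_h+\ep m^2)a_++e^{-imt}(\Box_h+\ep m^2)a_-=0, \]
and the two exponentials are linearly independent.
\end{proof}

For $l_0\in\R$ put $t_0=\ep\sqrt{|l_0|}$ and
\[ \bar\varphi=a_+e^{imt_0}+a_-e^{-imt_0}. \]
This solves the Klein-Gordon equation on $\Q^+_{\mathcal O}$. It is the pullback of $\varphi$ along the section $\{l=l_0\}$ of $U$ when $\ep l_0>0$, and the limit of these pullbacks when $l_0=0$.

\subsection{Asymptotics of solutions}

Let $\phi$ solve~\eqref{eq:system}, let $\varrho$ come from any boundary scale near $p\in\Sigma^\ep$, and define on the base
\[ b_\pm=\varrho^{-k}e^{\pm i\ep m/\varrho}\,a_\pm . \]

\begin{theo}\label{thm:peel}
For each sign, $\phi_\pm$ has a finite limit at $p$ if and only if $b_\pm$ has a finite limit at $\pi(p)$. For $0\leq j\leq\infty$, $\phi_\pm$ is $C^j$ up to the boundary near $p$ if and only if $b_\pm$ is $C^j$ up to the boundary near $\pi(p)$.
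\end{theo}

\begin{proof}
Substituting $\sigma=\varrho|\tau|^{1/2}$ and $t=u+\ep/\varrho$ in $\phi_\pm=\sigma^{-k}e^{\pm imt}a_\pm$ gives
\begin{equation}\label{eq:peel}
\phi_\pm=|\tau|^{-k/2}e^{\pm imu}\;b_\pm .
\end{equation}
By Lemma~\ref{lem:phase} the factor in front of $b_\pm$ is smooth and non-zero across $\Sigma^\ep$. Since $\pi$ is a submersion, $b_\pm$ and its pullback have the same limits and regularity.
\end{proof}

It remains to recover the boundary values of $b_\pm$ from $\bar\varphi$. Let $V$ be any vector field near $\pi(p)$, smooth up to the boundary, with $V\varrho=1$. For example, $V$ may be $\partial/\partial\varrho$ in any boundary chart $(\varrho,y)$, or $V_0$ by Lemma~\ref{lem:gradient}. Set
\[ A_\pm=\frac12\Big(\bar\varphi\pm\frac{\ep\varrho^2}{im}V\bar\varphi\Big)\varrho^{-k}e^{\pm i\ep m/\varrho},\qquad L=\frac{\ep}{2im}\,(k\varrho+\varrho^2V). \]

\begin{theo}\label{thm:data}
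If $\phi_+$ and $\phi_-$ are $C^1$ up to the boundary near $p$, then near $\pi(p)$ we have $A_\pm=e^{\pm imt_0}b_\pm+O(\varrho)$. In particular
\begin{equation}\label{eq:limit}
\lim_{\varrho\to0}A_\pm=e^{\pm im\ep\sqrt{|l_0|}}\lim_{\varrho\to0}b_\pm .
\end{equation}
If only $\phi_+$ is assumed $C^1$, then~\eqref{eq:limit} holds for $A_+$ if and only if $Lb_-\to0$. The same is true with $+$ and $-$ exchanged.
\end{theo}

\begin{proof}
The product rule applied to $a_\pm=\varrho^ke^{\mp i\ep m/\varrho}b_\pm$ gives
\[ \frac{\ep\varrho^2}{im}Va_\pm=\pm a_\pm+2\varrho^ke^{\mp i\ep m/\varrho}Lb_\pm , \]
and therefore
\begin{equation}\label{eq:exact}
A_\pm=e^{\pm imt_0}(b_\pm\pm Lb_\pm)\pm e^{\mp imt_0\pm2i\ep m/\varrho}\,Lb_\mp .
\end{equation}
Whenever a mode $\phi_\pm$ is $C^1$, so is $b_\pm$ by Theorem~\ref{thm:peel}, and then $Lb_\pm=O(\varrho)$. All the claims follow, as the exponentials have modulus one.
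\end{proof}

\begin{rema}\label{rem:dictionary}
We match the notation with that of~\cite{BH26}. By Lemma~\ref{lem:cone}, the metric $g$ inverse to $\sigma^2\zeta$ is the product $h-\ep\,\dd t^2$. So the horizontal Laplacian $\Box^h$ used there is our $\Box_h$. The functions $u$ and $b_\pm$ are the same as there, with the power of $|\tau|$ in~\eqref{eq:peel} dictated by the weights.

The limit in \cite[Theorem 4.3]{BH26} is written once with $\varrho^2\partial_\varrho$ and once with $\nu^{-1}|\tau|^{-1}q^{ab}\nabla_b\varrho\,\nabla_a$. The definitions of $\nu$ and $q$ read
\[ \nu|\tau|=\sigma^{-2}|\tau|^2\zeta(\dd\varrho,\dd\varrho)=\varrho^{-4}h^{-1}(\dd\varrho,\dd\varrho),\qquad q=\varrho^2g+\ep\varrho^2(\dd u-\ep\varrho^{-2}\dd\varrho)^2=\varrho^2h . \]
The second operator is thus $\varrho^2V_0$, and Theorem~\ref{thm:data} covers both expressions.
\end{rema}

\begin{rema}\label{rem:corrections}
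The printed statement of \cite[Theorem 4.3]{BH26} differs from Theorem~\ref{thm:data} in three places. It omits the factor $\ep$ in front of the derivative, although that factor is present in \cite[Lemma 4.3]{BH26}. It has the conjugate phase on the right of~\eqref{eq:limit}. Finally, it assumes regularity of $\phi_+$ only.
\end{rema}

\section{The model case}\label{sec:model}

Take $\C=\R^{n+2}\setminus\{0\}$ with coordinates $(\sigma,v,Y)$, metric $\Phi=2\,\dd\sigma\,\dd v+\eta(\dd Y,\dd Y)$ and $I=\partial_v$, where $\eta$ is the Minkowski metric. Then $x=Y/\sigma$ are coordinates on the base, $h=\eta$, and $\lambda=2\sigma v+\eta(Y,Y)$. The density $\tau=\eta(Y,Y)$ is a boundary scale, for which
\[ \varrho=|\eta(x,x)|^{-1/2},\qquad u=\frac{2v}{\sqrt{|\lambda|}+\sqrt{|\tau|}}. \]
At future timelike infinity $\ep=-1$, and Theorem~\ref{thm:peel} gives precisely the form~\eqref{eq:hormander}. There $y=\varrho x$ ranges over the unit hyperboloid, and $V_0=\partial_\varrho$ at fixed $y$.

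Two global solutions show that the changes in Remark~\ref{rem:corrections} are necessary. Each defines a solution of~\eqref{eq:system} by Theorem~\ref{thm:KG}.

\medskip\noindent\emph{The second mode.} Let $a_+=0$ and $a_-=e^{imx^0}=e^{imy^0/\varrho}$. Then $\phi_+=0$ is smooth, but
\[ |A_+|=\tfrac12(1+y^0)\varrho^{-k}\longrightarrow\infty . \]
Without the factor $\ep$ the modulus is $\frac12(y^0-1)\varrho^{-k}$, which also diverges for $y^0>1$. So some hypothesis on $\phi_-$ is required.

\medskip\noindent\emph{The signs.} Let $n=3$, so that $k=1$. The quantity $(x^0+i)^2-|\vec x|^2$ never lies in $[0,\infty)$; let $S$ be its square root with positive imaginary part. Since $\Box_\eta F(S)=-S^{-1}(SF)''$, the function $a_+=e^{imS}/S$ solves the Klein-Gordon equation everywhere. Take $a_-=0$. Inside the future lightcone $\varrho S=(1+2i\varrho y^0-\varrho^2)^{1/2}$, so $b_+$ is smooth up to the boundary, with boundary value $e^{-my^0}\neq0$. By~\eqref{eq:exact}, $A_+\to e^{imt_0}e^{-my^0}$, which fixes the phase. If the factor $\ep$ is dropped from $A_+$, the resulting expression has modulus $|A_-|=|Lb_+|$ and tends to $0$.

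\begin{thebibliography}{BGM26}
\bibitem[ACL19]{ACL19} D. Alekseevsky, V. Cort\'es and T. Leistner, \emph{Geometry and holonomy of indecomposable cones}, arXiv:1902.02493.
\bibitem[BEG94]{BEG94} T. N. Bailey, M. G. Eastwood and A. R. Gover, \emph{Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. 24 (1994).
\bibitem[BGM26]{BGM26} X. Bekaert, M. Grigoriev and M. Markov, \emph{Two-scale system: compactified ambient metrics and Scri/Spi/Ti}, arXiv:2611.19377.
\bibitem[BH23]{BH23} J. Borthwick and Y. Herfray, \emph{Asymptotic symmetries of projectively compact order one Einstein manifolds}, arXiv:2309.09962.
\bibitem[BH24]{BH24} J. Borthwick and Y. Herfray, \emph{Projective and Carrollian geometry at time/space-like infinity on projectively compact Ricci flat Einstein manifolds}, arXiv:2406.01800.
\bibitem[BH26]{BH26} J. Borthwick and Y. Herfray, \emph{The Klein-Gordon equation in projective geometry}, arXiv:2611.18551.
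\bibitem[\v{C}G14]{CG14} A. \v{C}ap and A. R. Gover, \emph{Projective compactifications and Einstein metrics}, arXiv:1304.1869.
\bibitem[\v{C}GH12]{CGH12} A. \v{C}ap, A. R. Gover and M. Hammerl, \emph{Projective BGG equations, algebraic sets, and compactifications of Einstein geometries}, J. London Math. Soc. 86 (2012); arXiv:1005.2246.
\bibitem[FG12]{FG12} C. Fefferman and C. R. Graham, \emph{The Ambient Metric}, Annals of Mathematics Studies 178, Princeton University Press, 2012.
\bibitem[Fox05]{Fox05} D. J. F. Fox, \emph{Contact projective structures}, Indiana Univ. Math. J. 54 (2005); arXiv:math/0402332.
\bibitem[GPW14]{GPW14} A. R. Gover, R. Panai and T. Willse, \emph{Nearly K\"ahler geometry and $(2,3,5)$-distributions via projective holonomy}, arXiv:1403.1959.
\bibitem[H\"or87]{Hor87} L. H\"ormander, \emph{Remarks on the Klein-Gordon equation}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (1987).
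\bibitem[H\"or97]{Hor97} L. H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997, Chapter VII.
\bibitem[Pen65]{Pen65} R. Penrose, \emph{Zero rest-mass fields including gravitation: asymptotic behaviour}, Proc. Roy. Soc. London A 284 (1965).
\end{thebibliography}

\end{document}
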